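\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\qs}{\mathbb{Q}}
\newcommand{\bu}{\bar u}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[Labelled $m$-Tamari intervals]
{Labelled $m$-Tamari intervals:\\ a short proof of the counting formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $m$-Tamari lattice of size $n$ has $(m+1)^n(mn+1)^{n-2}$ labelled
intervals. This formula was conjectured by F.~Bergeron and proved by
Bousquet-M\'elou, Chapuy and Pr\'eville-Ratelle, who also determined the
generating function of these intervals by size and number of contacts.
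Most of their work goes into solving a functional equation.

We give a short, self-contained proof of their theorem. Modulo a suitable
space of series, the operator in the equation is a multiplication. A
comparison of poles shows that nothing is lost in passing to the quotient,
and there the equation follows from the vanishing of a characteristic
polynomial. The method also gives the refinement by initial rise, and a
derivation of the change of variables, which originally had to be guessed.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}

Fix $m\ge1$. An \emph{$m$-ballot path} of size $n$ goes from $(0,0)$ to
$(mn,n)$ by unit steps $N$ (north) and $E$ (east), and stays weakly above
the line joining these two points. Its vertices on that line are its
\emph{contacts}. The path is \emph{prime} if it has exactly two contacts.
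We identify paths with words in $N$ and $E$.

\begin{Definition}\label{def:order}
A \emph{rotation} replaces a factor $ES$ of a word by $SE$, where $S$ is a
prime $m$-ballot path. We write $P\le Q$ if some sequence of rotations,
possibly empty, leads from $P$ to $Q$. With this order, the $m$-ballot
paths of size $n$ form the \emph{$m$-Tamari lattice} of size $n$.
\end{Definition}

An \emph{ascent} is a maximal run of north steps. To \emph{label} an
interval $[P,Q]$ of size $n$ is to number the north steps of $Q$ from $1$
to $n$, increasingly within each ascent. Labelled intervals owe their
interest to conjectures on diagonal coinvariants in three sets of
variables~\cite{BP,Haiman}.

Let $c(P)$ be the number of contacts of $P$. Let $|Q|$ be the size of $Q$,
and $r(Q)$ its \emph{initial rise}, that is, the length of its first ascent
($0$ if $Q$ is empty). We study the series
\[
F(t;x,y)=\sum_{[P,Q]\text{ labelled}}\frac{t^{|Q|}}{|Q|!}\,x^{c(P)}y^{r(Q)}.
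\]
Our purpose is to give a short proof of the following theorem.

\begin{Theorem}[Bousquet-M\'elou, Chapuy and Pr\'eville-Ratelle~\cite{BCP1}]
\label{thm:main}
Under the change of variables
\begin{equation}\label{eq:param}
t=ze^{-m(m+1)z},\qquad x=(1+u)e^{-mzu},
\end{equation}
the following identity holds in $\qs[u][[z]]$:
\begin{equation}\label{eq:main}
F(t;x,1)=(1+u)e^{(m+1)z-(m-1)zu}\left(1+\frac{1-e^{mzu}}{u}\right).
\end{equation}
Consequently $F(t;1,1)=(1-mz)e^{(m+1)z}$, and there are
\[
(m+1)^n(mn+1)^{n-2}
\]
labelled $m$-Tamari intervals of size $n$.
\end{Theorem}

The proof also determines the series for general $y$. As in~\cite{BCP1}, put
\begin{equation}\label{eq:vA}
v=\frac{(1+u)^{m+1}}{u^m},\qquad A=A(u)=\frac{u\,e^{-zu}}{1+u},
\qquad\text{so that}\qquad x=vA^m .
\end{equation}

\begin{Theorem}\label{thm:tri}
Under~\eqref{eq:param}, $F(t;x,y)$ is the only element of $\qs[u,y][[z]]$ of
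the form
\[
\sum_{j=0}^m\Phi_j(v)A^j,\qquad\text{with}\quad \Phi_m=ve^{yzv}
\quad\text{and}\quad \Phi_0,\dots,\Phi_{m-1}\in v\,\qs[v,y][[z]].
\]
\end{Theorem}

An expansion of this form appears in~\cite{BCP1}, with a recursion for the
$\Phi_j$ that we also recover.

\medskip
Unlabelled intervals were counted by Chapoton~\cite{Chapoton} for $m=1$, and
by Bousquet-M\'elou, Fusy and Pr\'eville-Ratelle~\cite{BFP} for all $m$.
Other derivations have been found by Bousquet-M\'elou and Chapoton~\cite{BC}
and, through a new family of trees, by Burcroff, Lee and Mou~\cite{BLM}. In
the labelled case, the only earlier proof we know is that of~\cite{BCP1}. It
was extended to characters of the symmetric group in~\cite{BCP2}, and its
method was applied to constellations by Fang~\cite[Ch.~4]{Fang}.

That proof substitutes the expected value of $F(t;x,1)$ into a functional
equation. The resulting linear equation is evaluated at the $m+1$ conjugates
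of $u$ over $\qs(v)$, and $m$ unknown series are eliminated by Lagrange
interpolation. This leaves one symmetric relation between $m+1$ values of the
solution. The longest step~\cite[Sec.~4.2]{BCP1} then reconstructs the
solution from this relation, by a descending induction on divided differences
and symmetric functions.

Our proof has neither the elimination nor the reconstruction. We compute
modulo the space $\cM$ in which the unknown terms lie, and observe that every
non-zero element of $\cM$ has a pole at $u=0$ (Lemma~\ref{lem:pole}). It is
then enough to check one congruence, which can be read from the characteristic
polynomial of $1/A$ (Lemma~\ref{lem:char}). These two observations are what is
new here. We keep from~\cite{BCP1} the functional equation, the series $v$ and
$A$, the operator $\Lambda$ with its expansion~\eqref{eq:taylor}, and the
product~\eqref{eq:norm}. We prove all that we use, apart from textbook facts
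on symmetric polynomials and Lagrange inversion.

\medskip
Section~\ref{sec:eq} derives the functional equation from
Definition~\ref{def:order}. Section~\ref{sec:sol} solves it, and completes the
proofs of Theorems~\ref{thm:main} and~\ref{thm:tri}. The remaining sections
are complements. Section~\ref{sec:tri} makes Theorem~\ref{thm:tri} explicit,
and Section~\ref{sec:final} treats general ascent weights and shows how to
find~\eqref{eq:param}.

\medskip
As usual, $R[[z]]$ is the ring of formal power series in $z$ over a ring $R$,
and $[z^n]$ extracts a coefficient. We write $\bu=1/u$. For a series in $z$
whose coefficients are Laurent polynomials in $u$, the operator $[u^>]$
(resp.\ $[u^\ge]$) keeps the positive (resp.\ non-negative) powers of $u$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The functional equation}\label{sec:eq}

The decomposition used in this section goes back to~\cite{Chapoton,BFP}, and
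its form for a fixed upper path to Ch\^atel and Pons~\cite{CP}. We prove it
directly on words, with no embedding into the ordinary Tamari lattice.

\subsection{The paths below a given path}
Let a step $N$ raise the height by $m$, and a step $E$ lower it by $1$. For
$d\ge0$, let $\cP_d$ be the set of words which, started at height $d$, end at
height $0$ and never go below $0$. Thus $\cP_0$ is the set of $m$-ballot
paths. The \emph{contacts} of $P\in\cP_d$ are its vertices of height $0$, and
$c(P)$ is their number. The factors $ES$ and $SE$ have the same final height
and the same minimal height, so rotations and their inverses preserve $\cP_d$.
For $Q\in\cP_d$, and for a polynomial $H$, define
\[
D_Q(x)=\sum_{P\le Q}x^{c(P)},\qquad \Delta H(x)=\frac{H(x)-H(1)}{x-1}.
\]

\begin{Lemma}\label{lem:dec}
{\rm(i)} If $Q\in\cP_m$, then $D_{NQ}=xD_Q$.

{\rm(ii)} If $Q_1\in\cP_d$ and $Q_2\in\cP_0$, then
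$D_{Q_1EQ_2}=D_{Q_2}\cdot\Delta D_{Q_1}$.
\end{Lemma}

\begin{proof}
Both parts rest on one remark: in a factor $SE$ with $S$ prime, only the last
vertex can be a contact of the whole path, since all the others are higher.

(i) By the remark, an inverse rotation never involves the first step of a
ballot path. Hence the paths below $NQ$ are the $NP$ with $P\le Q$, and
$c(NP)=c(P)+1$.

(ii) We claim that the paths below $Q_1EQ_2\in\cP_{d+1}$ are the words
\begin{equation}\label{eq:shape}
P=P^\ell E\,P^rP_2,\qquad P^\ell\in\cP_d,\quad P^r\in\cP_0,\quad
P^\ell P^r\le Q_1,\quad P_2\le Q_2 .
\end{equation}
In such a word, we can move $E$ across the prime factors of $P^r$ one at a
time, so $P\le P^\ell P^rEP_2\le Q_1EQ_2$.

Conversely, $Q_1EQ_2$ has the form~\eqref{eq:shape}, with $P^r$ empty, so it
suffices to show that an inverse rotation $SE\to ES$ preserves this form. By
the remark, the factor $SE$ lies within one of $P^\ell E$, $P^r$ and $P_2$. If
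it lies within $P^\ell$, $P^r$ or $P_2$, the move just lowers $P^\ell P^r$ or
$P_2$. Otherwise $P^\ell=P'S$ with $P'\in\cP_d$, and the new word is
$P'E\,(SP^r)P_2$, where $P'(SP^r)=P^\ell P^r$. This proves the claim.

The factorization~\eqref{eq:shape} of $P$ is unique, because $P^\ell E$ ends
at the first contact of $P$ and $P_2$ has the length of $Q_2$. Moreover
$c(P)=c(P^r)-1+c(P_2)$. Now fix $P_1\le Q_1$. As we cut it into $P^\ell P^r$
at each of its contacts, $c(P^r)$ takes each value $1,\dots,c(P_1)$ once.
Since $1+x+\dots+x^{c(P_1)-1}=\Delta x^{c(P_1)}$, summing over $P_1$ and $P_2$
gives (ii).
\end{proof}

\subsection{Summing over upper paths}
For $G\in\qs[x][[t]]$, let $G\Delta$ be the operator $H\mapsto G\cdot\Delta H$
on $\qs[x][[t]]$, and let $T_G$ be the operator $tx\,(G\Delta)^m$. From now
on, $F$ alone stands for $F(t;x,1)$.

\begin{Proposition}\label{prop:eq}
We have
\begin{equation}\label{eq:func}
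F(t;x,y)=\sum_{k\ge0}\frac{y^k}{k!}\,T_F^{\,k}(x).
\end{equation}
Moreover, $F$ is the only $G\in\qs[x][[t]]$ such that
$G=\sum_{k\ge0}T_G^{\,k}(x)/k!$.
\end{Proposition}

\begin{proof}
A path $Q$ whose ascents have lengths $a_1,a_2,\dots$ has
$|Q|!/(a_1!\,a_2!\cdots)$ labellings. Hence $F(t;x,y)=\sum_kF_k\,y^k/k!$, where
\[
F_k=\sum_{Q\in\cP_0,\ r(Q)=k}\frac{t^{|Q|}D_Q}{a_2!\,a_3!\cdots},
\qquad\text{and in particular } F_0=x.
\]
A non-empty ballot path factors uniquely as $Q=NQ_0EQ_1\cdots EQ_m$ with all
$Q_i\in\cP_0$: the displayed steps $E$ are its first descents to heights
$m-1,\dots,0$. By Lemma~\ref{lem:dec},
\[
D_Q=x\,(D_{Q_m}\Delta)\cdots(D_{Q_1}\Delta)\,D_{Q_0}.
\]
We have $r(Q)=r(Q_0)+1$. The non-initial ascents of $Q$ are the non-initial
ascents of $Q_0$ and all the ascents of $Q_1,\dots,Q_m$. Summing over the
$Q_i$ thus gives $F_{k+1}=T_F(F_k)$, which proves~\eqref{eq:func}. Uniqueness
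holds because $T_G$ carries a factor $t$, so that the coefficient of $t^n$ in
$\sum_kT_G^{\,k}(x)/k!$ depends only on $G$ modulo $t^n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Solution of the equation}\label{sec:sol}

\subsection{Principle: reduction to a congruence}
The substitution~\eqref{eq:param} sends $t^np(x)$ to
$z^np(1+u)+O(z^{n+1})$ for every polynomial $p$. It is therefore an
isomorphism from $\qs[x][[t]]$ to $\qs[u][[z]]$, and we identify these two
rings. Setting $x=1$ amounts to setting $u=0$.

With the notation~\eqref{eq:vA}, the right-hand side of~\eqref{eq:main} is
\[
G=e^{(m+1)z}\,\frac{x-1}{A}\ \in\qs[u][[z]].
\]
Let $\Lambda$ be the $\qs[[z]]$-linear operator on $\qs[u][[z]]$ given by
$\Lambda H=(H-H|_{u=0})/A$. Then $G\Delta=e^{(m+1)z}\Lambda$, and so
\begin{equation}\label{eq:TG}
T_G=z\,x\Lambda^m .
\end{equation}
By Proposition~\ref{prop:eq}, we must show that $\sum_kT_G^{\,k}(x)/k!=G$. We
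shall do so modulo
\[
\cM=\Big\{\sum_{j=0}^{m-1}\Phi_j(v)A^j\ :\ \Phi_j\in v\,\qs[v,y][[z]]\Big\}
\ \subset\ \qs(u,y)[[z]].
\]
Write $H\equiv H'$ when $H-H'\in\cM$. Congruences can be added, and multiplied
by elements of $\qs[v,y][[z]]$. Also, if $H_k\equiv H'_k$ for all $k\ge0$,
then $\sum_kz^kH_k\equiv\sum_kz^kH'_k$.

\begin{Lemma}\label{lem:pole}
Two congruent elements of $\qs[u,y][[z]]$ are equal.
\end{Lemma}

\begin{proof}
Write their difference as $\sum_{j<m}\Phi_jA^j\in\cM$. Suppose that the
$\Phi_j$ are not all zero, and let $z^n$ be the lowest power of $z$ occurring
in any of them. The coefficient of $z^n$ in the difference is then a
non-trivial linear combination, over $\qs[y]$, of the functions
\[
v^k\Big(\frac u{1+u}\Big)^j,\qquad k\ge1,\quad 0\le j<m .
\]
At $u=0$ these have poles of pairwise distinct orders $mk-j\ge1$. So the
combination has a pole at $u=0$, although it is a polynomial in $u$.
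\end{proof}

\subsection{Two congruences}
The first one says that $x\Lambda^m$ acts as multiplication by $v$.

\begin{Lemma}\label{lem:mult}
For all $k\ge0$, we have $(x\Lambda^m)^k(x)\equiv v^kx$.
\end{Lemma}

\begin{proof}
Let $H\in\qs[u][[z]]$. Iterating $H=H|_{u=0}+A\,\Lambda H$ gives
\begin{equation}\label{eq:taylor}
H=c_0+c_1A+\dots+c_{m-1}A^{m-1}+A^m\Lambda^mH,\qquad c_j\in\qs[[z]].
\end{equation}
Multiply by $v$. Since $vA^m=x$, we get $x\Lambda^mH\equiv vH$, and the lemma
follows by induction.
\end{proof}

\begin{Lemma}\label{lem:char}
We have $xe^{zv}\equiv-e^{(m+1)z}/A$.
\end{Lemma}

\begin{proof}
In an algebraic closure of $\qs(u)$, factor
\begin{equation}\label{eq:roots}
(1+U)^{m+1}-vU^m=\prod_{i=0}^m(U-u_i),\qquad u_0=u .
\end{equation}
The coefficient of $U^m$ and the values at $U=0$ and $U=-1$ give
\[
\sum_iu_i=v-m-1,\qquad\prod_i(-u_i)=1,\qquad\prod_i(1+u_i)=v .
\]
Let $B(u)=1/A(u)=(1+\bu)e^{zu}$, and form its characteristic polynomial
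\[
\chi(X)=\prod_{i=0}^m\big(X-B(u_i)\big)=X^{m+1}+b_0X^m+b_1X^{m-1}+\dots+b_m .
\]
Each $[z^n]b_j$ is a symmetric Laurent polynomial in the $u_i$. As
$\prod_iu_i=\pm1$, it is a polynomial in the coefficients
of~\eqref{eq:roots}, hence in $v$. Its value at $v=0$ is obtained by replacing
the $u_i$ by the roots of $(1+U)^{m+1}$, which all equal $-1$. Since
$B(-1)=0$, this value is $0$. Thus $b_j\in v\,\qs[v][[z]]$ for all $j$.
Moreover,
\begin{equation}\label{eq:norm}
b_m=\prod_{i=0}^m\frac{1+u_i}{-u_i}\,e^{zu_i}=v\,e^{z(v-m-1)} .
\end{equation}
Now $1/A=B(u_0)$ is a root of $\chi$, so
\[
0=A^m\chi(1/A)=\frac1A+\sum_{j=0}^{m-1}b_jA^j+b_mA^m
\equiv\frac1A+x\,e^{z(v-m-1)} .
\]
It remains to multiply by $e^{(m+1)z}$.
\end{proof}

\subsection{Proof of the theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Note that $x/A=vA^{m-1}$ lies in $\cM$. Hence, by~\eqref{eq:TG} and
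Lemmas~\ref{lem:mult} and~\ref{lem:char},
\[
\sum_{k\ge0}\frac{T_G^{\,k}(x)}{k!}\ \equiv\ xe^{zv}
\ \equiv\ -\frac{e^{(m+1)z}}{A}\ \equiv\ e^{(m+1)z}\,\frac{x-1}{A}\ =\ G .
\]
Both ends belong to $\qs[u][[z]]$, so they are equal by Lemma~\ref{lem:pole}.
Proposition~\ref{prop:eq} now gives $F=G$, which is~\eqref{eq:main}.

At $u=0$ we obtain $F(t;1,1)=f(z)$, where $f(z)=(1-mz)e^{(m+1)z}$. The
Lagrange inversion formula states that
$[t^n]f(z)=\frac1n[z^{n-1}]f'(z)\phi(z)^n$ when $z=t\phi(z)$ and $n\ge1$. Here
$\phi(z)=e^{m(m+1)z}$. With $\alpha=(m+1)(mn+1)$, we find
\begin{align*}
n!\,[t^n]F(t;1,1)&=(n-1)!\,[z^{n-1}]\big(1-m(m+1)z\big)e^{\alpha z}\\
&=\alpha^{n-2}\big(\alpha-(n-1)m(m+1)\big)=(m+1)^n(mn+1)^{n-2}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
We now know that $T_F=zx\Lambda^m$. By~\eqref{eq:func} and
Lemma~\ref{lem:mult}, $F(t;x,y)\equiv xe^{yzv}=ve^{yzv}A^m$, which is the
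required form. Uniqueness is Lemma~\ref{lem:pole}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Explicit forms of the trivariate series}\label{sec:tri}

For completeness, we deduce from Theorem~\ref{thm:tri} the formulas
of~\cite{BCP1} for $F(t;x,y)$. The extractions of positive parts below follow
that paper. We write $H(u)$ for $F(t;x,y)$, viewed in $\qs[u,y][[z]]$.

\subsection{The case $m=1$}
Here $H(u)=\Phi_0(v)+(1+u)e^{yzv-zu}$. This vanishes at $u=-1$, so
$H(u)=(1+u)H_1(u)$ with $H_1\in\qs[u,y][[z]]$. Since $v=2+u+\bu$ is invariant
under $u\mapsto\bu$,
\[
H_1(u)-\bu H_1(\bu)=\frac{H(u)-H(\bu)}{1+u}
=e^{yzv}\big(e^{-zu}-\bu e^{-z\bu}\big).
\]
The non-negative part of the left-hand side is $H_1(u)$, and therefore
\[
F(t;x,y)=(1+u)\,e^{2yz}\,[u^\ge]
\Big(e^{zu(y-1)+zy\bu}-\bu\,e^{z\bu(y-1)+zyu}\Big).
\]

\subsection{The general case}
Let the $u_i$ be as in~\eqref{eq:roots}, and put $A_i=A(u_i)$. For a set $J$
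of indices, $h_d(A_J)$ denotes the complete homogeneous symmetric polynomial
of degree $d$ in the $A_i$, $i\in J$. Let $\Phi_j^>(u)=[u^>]\Phi_j(v)$.

\begin{Proposition}[{\cite[Sec.~4.4]{BCP1}}]
The series of Theorem~\ref{thm:tri} satisfy, for $1\le k\le m$,
\begin{align}
\Phi_{k-1}(v)&=\sum_{i=0}^m\big(\Phi_{k-1}^>(u_i)-\Phi_{k-1}^>(-1)\big),
\label{eq:rec1}\\
\binom mk\Phi_{k-1}^>(u)&=-[u^>]\sum_{j=k}^m\Phi_j(v)
\sum_{J\subset\{1,\dots,m\},\,|J|=k}h_{j-k+1}(A_J).\label{eq:rec2}
\end{align}
\end{Proposition}

In~\cite{BCP1} the inner sum is expanded into monomials in $A_1,\dots,A_m$. A
monomial involving $\ell$ of these variables occurs $\binom{m-\ell}{k-\ell}$
times.

\begin{proof}
Divide~\eqref{eq:roots} by $U-u=-u(1-\bu U)$ and expand in powers of $U$. The
coefficients of $U^0,\dots,U^{m-1}$ lie in $\bu\,\qs[\bu]$. Hence so does
every symmetric polynomial in $u_1,\dots,u_m$ without constant term.

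For a polynomial $R$, let $\Tr R=\sum_{i=0}^mR(u_i)$, which is a polynomial in
$v$. We have just seen that
\begin{equation}\label{eq:tr1}
[u^\ge]\Tr R=R(u)\qquad\text{if } R(0)=0 .
\end{equation}
A polynomial $\Phi(v)$ is determined by its non-negative part in $u$, because
its degrees in $u$ and in $v$ agree. So~\eqref{eq:tr1} implies
\begin{equation}\label{eq:tr2}
\Tr\big([u^>]\Phi(v)\big)=\Phi(v)-[u^0]\Phi(v).
\end{equation}
Take $\Phi=\Phi_{k-1}$, and subtract the value of this identity at $v=0$,
where all $u_i$ equal $-1$. This gives~\eqref{eq:rec1}.

Next, $H(u_i)=\sum_j\Phi_j(v)A_i^j$ for all $i$. For $|J|=k$, the classical
formula for the divided differences of a power gives
\[
\sum_{i\in J}\frac{H(u_i)}{\prod_{l\in J\setminus\{i\}}(A_i-A_l)}
=\Phi_{k-1}(v)+\sum_{j=k}^m\Phi_j(v)\,h_{j-k+1}(A_J).
\]
On the left, regard the $u_i$ as indeterminates for a moment. Since
$(a-b)/(A(a)-A(b))$ lies in $\qs[a,b][[z]]$, multiplying this side by the
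Vandermonde determinant of $(u_i)_{i\in J}$ gives a series with antisymmetric
polynomial coefficients. Its own coefficients are thus symmetric polynomials
in $(u_i)_{i\in J}$. After summing over $J\subset\{1,\dots,m\}$, they are
symmetric polynomials in $u_1,\dots,u_m$, and so contain no positive power of
$u$. This gives~\eqref{eq:rec2}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Final comments}\label{sec:final}

The exponent $zu$ in $A$ plays almost no role in the three lemmas of
Section~\ref{sec:sol}. Take any $K\in zu\,\qs[u][[z]]$, set
\begin{equation}\label{eq:K}
A=\frac{u\,e^{-K}}{1+u},\qquad x=vA^m=(1+u)e^{-mK},
\end{equation}
and define $\Lambda$ and $\cM$ accordingly. Lemmas~\ref{lem:pole}
and~\ref{lem:mult} hold with the same proofs. In~\eqref{eq:norm} we get
$b_m=ve^{\Tr K}$, so Lemma~\ref{lem:char} becomes
\begin{equation}\label{eq:charK}
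x\,e^{\Tr K}\equiv-\frac1A\equiv\frac{x-1}A .
\end{equation}
Here are two applications.

\medskip
\noindent{\bf Arbitrary ascent weights.}
Give an ascent of length $k$ the weight $w_k$ instead of $1/k!$, where
$w_0=1$, and adjoin the $w_k$ to $\qs$. The equation of Section~\ref{sec:eq}
becomes $F=\sum_kw_kT_F^{\,k}(x)$. Write $\sum_kw_ks^k=e^{W(s)}$, and put
\[
K=[u^>]W(zv),\qquad L=[u^0]W(zv),\qquad t=ze^{-mL},\qquad G=e^L\,\frac{x-1}A .
\]
Again $T_G=zx\Lambda^m$, and $\Tr K=W(zv)-L$ by~\eqref{eq:tr2}. So
Lemma~\ref{lem:mult} and~\eqref{eq:charK} give
$\sum_kw_kT_G^{\,k}(x)\equiv xe^{W(zv)}\equiv G$, and $F=G$ as in
Section~\ref{sec:proof}. For $W(s)=\sum_kp_ks^k/k$, this is the expression
found in~\cite{BCP2} for the Frobenius series of labelled intervals, refined
by contacts.

\medskip
\noindent{\bf Finding the change of variables.}
The authors of~\cite{BCP1} guessed~\eqref{eq:param} and~\eqref{eq:main}, and
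asked for a constructive proof. Both formulas can be computed as follows.

If we ignore the evaluations at $x=1$, the operator $x(F\Delta)^m$ is the
multiplication by $xF^m/(x-1)^m$. At $t=0$, this function is $v$ with $u=x-1$.
We choose $u$ so that it keeps this shape for all $t$, up to a factor
independent of $x$. Precisely, there are unique series
$\lambda\in1+t\,\qs[[t]]$ and $g\in t\,\qs[x][[t]]$ such that
\[
\frac{xF^m}{(x-1)^m}=\lambda^m\,\frac{(1+u)^{m+1}}{u^m},
\qquad\text{where } u=(x-1)(1+xg).
\]
Indeed, this condition reads $(F/x)^m=\lambda^m(1+(x-1)g)^{m+1}(1+xg)^{-m}$,
and $F/x$ lies in $1+t\,\qs[x][[t]]$. Its coefficient of $t^n$ expresses
$m\,[t^n]\lambda+(x-m-1)\,[t^n]g$ as a polynomial in $x$ known from lower
orders. Euclidean division by $x-m-1$ determines both unknowns.

Put $z=t\lambda^m$ and $A=\lambda(x-1)/F$. Then $\qs[x][[t]]=\qs[u][[z]]$,
$x=vA^m$ and $T_F=zx\Lambda^m$. The ratio of $A$ to $u/(1+u)$ lies in
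$1+z\,\qs[u][[z]]$, so~\eqref{eq:K} holds for some $K\in z\,\qs[u][[z]]$.
Since $x=1$ at $u=0$, this $K$ is a multiple of $u$. Now
Proposition~\ref{prop:eq}, Lemma~\ref{lem:mult} and~\eqref{eq:charK} give
\[
xe^{zv}\equiv F=\lambda\,\frac{x-1}A\equiv\lambda\,x\,e^{\Tr K}.
\]
The series $1,A,\dots,A^m$ are linearly independent over $\qs[v,y][[z]]$. This
follows as in Lemma~\ref{lem:pole}, because the functions $v^k(u/(1+u))^j$
with $0\le j\le m$ have distinct orders $(m+1)k-j$ at $u=-1$. Comparing
coefficients of $A^m$, we get $zv=\log\lambda+\Tr K$. By~\eqref{eq:tr1}, the
non-negative part of this identity is
\[
zu+(m+1)z=\log\lambda+K .
\]
Hence $K=zu$ and $\lambda=e^{(m+1)z}$, which gives~\eqref{eq:param}
and~\eqref{eq:main}.

\medskip
\noindent{\bf Bijections.}
The solution given here is algebraic. It does not provide the bijective
explanation of the numbers $(m+1)^n(mn+1)^{n-2}$ that is also asked for
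in~\cite{BCP1}.

\begin{thebibliography}{99}

\bibitem{BP}
F.~Bergeron and L.-F.~Pr\'eville-Ratelle.
Higher trivariate diagonal harmonics via generalized Tamari posets.
\emph{J. Comb.}, 3:317--341, 2012.

\bibitem{BC}
M.~Bousquet-M\'elou and F.~Chapoton.
Intervals in the greedy Tamari posets.
arXiv:2303.18077, 2023.

\bibitem{BCP1}
M.~Bousquet-M\'elou, G.~Chapuy, and L.-F.~Pr\'eville-Ratelle.
Tamari lattices and parking functions: proof of a conjecture of F.~Bergeron.
arXiv:1109.2398, 2011.

\bibitem{BCP2}
M.~Bousquet-M\'elou, G.~Chapuy, and L.-F.~Pr\'eville-Ratelle.
The representation of the symmetric group on $m$-Tamari intervals.
\emph{Adv. Math.}, 247:309--342, 2013.

\bibitem{BFP}
M.~Bousquet-M\'elou, \'E.~Fusy, and L.-F.~Pr\'eville-Ratelle.
The number of intervals in the $m$-Tamari lattices.
\emph{Electron. J. Combin.}, 18(2):Paper 31, 2011.

\bibitem{BLM}
A.~Burcroff, K.~Lee, and L.~Mou.
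Bijecting $m$-Tamari intervals, trees, and tight gradings.
arXiv:2611.10154, 2026.

\bibitem{Chapoton}
F.~Chapoton.
Sur le nombre d'intervalles dans les treillis de Tamari.
\emph{S\'em. Lothar. Combin.}, 55:Art.~B55f, 2006.

\bibitem{CP}
G.~Ch\^atel and V.~Pons.
Counting smaller elements in the Tamari and $m$-Tamari lattices.
\emph{J. Combin. Theory Ser.~A}, 134:58--97, 2015.

\bibitem{Fang}
W.~Fang.
\emph{Enumerative and bijective aspects of combinatorial maps: generalization,
unification and application}.
PhD thesis, arXiv:1608.00881, 2016.

\bibitem{Haiman}
M.~Haiman.
Conjectures on the quotient ring by diagonal invariants.
\emph{J. Algebraic Combin.}, 3:17--76, 1994.

\end{thebibliography}

\end{document}
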